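# Non-universal action correlations in chaotic maps: the accumulation of bifurcations up to the Heisenberg time

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been suggested that bifurcations prevent the actions of long periodic orbits from having universal correlations. We prove this for a modified cat map with random kicks, including all pairs of orbits and making no statistical assumption about their weights. The mean square quantum trace has exactly the random-matrix value 1. Its classical counterpart, the Fourier transform of the action correlation function, is also 1 when the kicks are too weak to cause bifurcations. For a range of stronger kicks and long periods $N$ it equals $\exp\{[c+o(1)]N\hbar^{1/3}\}$, up to any power of the Heisenberg time. The positive constant $c$ is expressed through the zero modes of an Anderson model.

---

The levels of chaotic quantum systems have the statistics of random matrices [1], and Gutzwiller's formula [2] expresses these levels through periodic orbits. Argaman *et al.* [3] inferred that the actions of long orbits have universal correlations. Wilkinson and Mehlig [4] argued instead that bifurcations add a non-universal power law at small action differences. Their estimate treats the orbit weights as independent, except within bifurcating pairs. It does not determine the amplitude or exclude cancellation by other pairs. This paper settles both points for a randomly kicked version of their modified cat map, and follows the effect to the long periods at which universality is expected.

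Later work has pointed in both directions. Orbits which differ at close self-encounters reproduce the random-matrix form factor in semiclassical expansions [5], and semiclassical propagation appears accurate up to the Heisenberg time for smooth maps without caustics [6]. Recent rigorous work [7] concerns Anosov dynamics, which has no bifurcations. On the other hand, exponentially growing orbit sums have been found in other settings [8], notably in numerical work on the discontinuous baker's map [9]. The time scale $\hbar^{-1/3}$ was obtained heuristically for caustics in [10], and the quantum effects of individual bifurcations were studied in [11]. We know of no controlled evaluation of the complete sum over pairs of long orbits in the presence of bifurcations.

We consider the area-preserving maps
$$x_{n+1}+x_{n-1}=ax_n+K_n\sin(x_n+\theta_n)\pmod{2\pi},\tag{1}$$
with an integer $a\ge3$. For $a=3$, $\theta_n=0$ and constant $K_n$, this is the modified cat map of [4] in other coordinates. We take the vectors $K_n(\cos\theta_n,\sin\theta_n)$ to be independent, with a rotation-invariant $C^2$ density $P$ whose support has finite outer radius $K_*$. The phases are then uniform, and the $K_n$ may be confined to an arbitrarily narrow interval. The Lyapunov exponent is positive by Furstenberg's theorem.

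Regard the times $n$ as sites on a ring of length $N\ge3$, with adjacency matrix $T$. Put $H_0=a-T$ and $D=\det H_0$. The orbits which close after $N$ steps are the stationary points in $\mathbb R^N$ of
$$S(x)=\tfrac12x\cdot H_0x-\sum_nK_n\cos(x_n+\theta_n)-2\pi m\cdot x ,$$
where $m$ runs over the $D$ winding classes $\mathbb Z^N/H_0\mathbb Z^N$. Their Gutzwiller weights are $w_j=|\det S''|^{-1/2}\exp(i\pi\,{\rm sig}\,S''/4)$, where sig is the signature. The correlation function and its transform are
$$C_N(\Delta S)=\Big\langle\sum_{j,j'}w_jw_{j'}^*\,\delta(\Delta S-S_j+S_{j'})\Big\rangle,\qquad F_N(\omega)=\int C_N(\Delta S)\,e^{i\omega\Delta S}\,d\Delta S.\tag{2}$$
The sum includes all pairs in the same class, including $j=j'$.

For $\omega=1/\hbar=k/2\pi$ with $ak$ even, the map is quantised by $k\times k$ unitary matrices $U_n$ [12]. If $k$ is coprime to $D$, we shall find
$$\big\langle|{\rm tr}\,U_N\cdots U_1|^2\big\rangle=1,\qquad \Big\langle\Big|\sum_{{\rm all}\ j}w_je^{i\omega S_j}\Big|^2\Big\rangle=F_N(\omega).\tag{3}$$
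For $a=3$ the conditions hold, for example, when $k$ is a power of 2 and $3\nmid N$. The value 1 is that of a product of independent circular unitary matrices, so classical universality would require $F_N\to1$.

Our main result is the following. *If $K_*\le a-2$, then $F_N=1$. If $a-2<K_*\le4(a-2)$, then for every fixed $q$, as $\omega\to\infty$,*
$$F_N(\omega)=\exp\big\{[c_N+o(1)]\,N\omega^{-1/3}\big\}\quad\text{uniformly for }3\le N\le\omega^q,\tag{4}$$
*where $c_N>0$ and $c_N\to c>0$.* For $a=3$ this covers narrow distributions around the value $K=2$ used in [4].

To specify $c_N$, draw $(\alpha_n,\beta_n)$ independently from $P$ for $n\ne0$. Solve $u_{n+1}+u_{n-1}=(a+\alpha_n)u_n$ at these sites, with $u_0=1$. Put $B=\sum_n\beta_n|u_n|^3$ and $W=\sum_n|u_n|^3$. Then
$$c_N=\big(\tfrac32\big)^{1/3}\,\Gamma\big(\tfrac43\big)\Big\langle\int d\beta_0\,P(u_1+u_{-1}-a,\beta_0)\,\frac{|B|^{2/3}}{W}\Big\rangle.\tag{5}$$

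The argument runs as follows. After checking (3) and the properties of $c_N$, we write the sum over pairs as an exact integral. A contour shift turns this into a dilute gas of sites at which the two orbits separate. We show that this gas has short-range interactions, and evaluate it first on short chains and then on the whole ring. Throughout, $C$ and $\kappa$ denote large and small positive constants, depending only on $a$, $P$ and $q$.

We begin with (3). The quantum map is
$$U_n(x',x)=k^{-1/2}\exp\{i\omega[-xx'+\tfrac12ax^2-K_n\cos(x+\theta_n)]\},\qquad x,x'\in\hbar\mathbb Z/2\pi\mathbb Z.$$
In the double sum over paths $x$ and $x+y$, the average over kicks depends only on $y$. The sum over $x$ then forces $H_0y=0$ modulo $2\pi$, and coprimality gives $y=0$. This term equals 1.

Classically, let $g$ be the orbit sum of the class $m=0$. Shifting $x$ by $2\pi H_0^{-1}m$ shows that class $m$ contributes $\exp(-i\pi k\,m\cdot H_0^{-1}m)\,g_m$, where $g_m$ is $g$ with shifted phases $\theta$. The average $\langle g_{m+d}g_m^*\rangle$ is independent of $m$. The sum over $m$ therefore vanishes unless $kd\in H_0\mathbb Z^N$, that is, unless $d$ is the zero class. What remains is $D\langle|g|^2\rangle=F_N$.

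We need one result from localisation theory [13]. Let $H_J={\rm diag}(h)-T$ on an open chain $J$, where the $h_n$ are independent with a common bounded density of compact support. For sufficiently small fixed $p>0$, uniformly in $J$,
$$\big\langle|H_J^{-1}(n,n')|^p\big\rangle\le Ce^{-\kappa|n-n'|}.\tag{6}$$

Take $h_n=a+\alpha_n$ and $u_n^{(\ell)}=H_{[1,\ell]}^{-1}(n,1)$. For $n\le\ell<\ell'$ we have $u_n^{(\ell')}-u_n^{(\ell)}=H^{-1}_{[1,\ell]}(n,\ell)\,u^{(\ell')}_{\ell+1}$. By (6), $u^{(\ell)}$ converges in $\ell^1$ in probability. Hence the law of $u$ on a long ring, or on a chain with both ends far from site 0, tends to that of the solution decaying on both sides. The integrand in (5) is continuous, and it is bounded because $|B|\le K_*W$ and $W\ge1$. Thus $c_N$ and its open-chain analogue have the same limit $c$.

The density of $h_n$ is positive on $(a-K_*,a+K_*)$, which contains 2 when $K_*>a-2$. Taking all $h_n$ near 2 gives $u\approx1$, so $c_N>0$. On the infinite chain, $u_1$ and $u_{-1}$ are independent. Their support is invariant under $u\mapsto1/(h-u)$ for every $h$ in this interval. For a suitable $h<2$ this map is conjugate to an irrational rotation, so the support is the whole line. Hence $c>0$.

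We turn to the sum over pairs. Write two orbits of the class $m=0$ as $\bar x\pm y/2$, and put $\alpha_n+i\beta_n=K_ne^{i(\bar x_n+\theta_n)}$. These variables have density $P$ for every $\bar x$. With products taken componentwise, the equations of motion are
$$H_0\bar x+\beta\cos(y/2)=0,\qquad H_0y+2\alpha\sin(y/2)=0.\tag{7}$$
The Hessians are $H_\pm=H_0+{\rm diag}[\alpha\cos(y/2)\mp\beta\sin(y/2)]$. The action difference is $\sum_n\beta_nA(y_n)$, where
$$A(y)=2\sin(y/2)-y\cos(y/2)=y^3/12+O(y^5).$$

We apply to pairs the Kac–Rice formula, used for single orbits in [4]. It replaces the sum by an integral of delta functions imposing (7), multiplied by $|\det H_+\det H_-|$. The integral over $\bar x$ gives $1/D$. The same calculation for one orbit shows that the diagonal terms contribute 1 to $F_N$, which is the sum rule of [14]. Distinct orbits with some $y_n=0$ occur with probability zero, since such configurations depend on fewer than $2N$ parameters.

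Put $\sigma(y)=\sin(y/2)/(y/2)$. At a site where $|y_n|$ is largest, (7) gives $|\sigma(y_n)|\ge(a-2)/K_*$, unless $y=0$. For $K_*\le a-2$ this forces $y=0$, which proves $F_N=1$. For $K_*\le4(a-2)$ it gives $|y_n|<5$ at every site. We may therefore insert a smooth cutoff $\chi_0(y)$, equal to 1 for $|y|\le5$ and to 0 for $|y|\ge6$. Note that $A(y)\ge\kappa y^3$ on $[0,6]$.

Define
$$h_n=\frac{(Ty)_n}{y_n},\quad H={\rm diag}(h)-T,\quad s_n=|\sin(y_n/2)|,\quad\lambda_n=\omega A(|y_n|),$$
so that $Hy=0$. Also put $P_y(h,\beta)=\chi_0(y)\,\sigma(y)^{-1}P\big((h-a)/\sigma(y),\beta\big)$. Integrating over $\alpha$, and absorbing the sign of $y_n$ into $\beta_n$, gives
$$F_N=1+\int f\,\prod_nP_{y_n}(h_n,\beta_n)\,e^{i\lambda_n\beta_n}\,\frac{dy_n\,d\beta_n}{|y_n|},\qquad f=\det(iH_+)^{1/2}\det(-iH_-)^{1/2}.\tag{8}$$
Each square root is the product of the principal roots of the eigenvalues. Here
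$$H_\pm=H+{\rm diag}(v^\pm),\qquad v_n^\pm=(h_n-a)\Big(\frac{y_n}2\cot\frac{y_n}2-1\Big)\mp\beta_ns_n .$$
The integrand vanishes outside the rectangles $|y_n|\le6$, $|h_n-a|\le K_*$. There we redefine $s_n$ and $v_n^\pm$ by their values at the nearest point of the rectangle. They are then Lipschitz, and $|v_n^\pm|\le Cs_n$ everywhere.

The essential observation is that $iH_+$ and $-iH_-$ both have Hermitian part ${\rm diag}(s_n\,{\rm Im}\,\beta_n)$. So $f$ is analytic when all ${\rm Im}\,\beta_n>0$, and continuous up to the boundary. These are the half-planes in which $e^{i\lambda_n\beta_n}$ decays. Write $\beta=\beta'+i\beta''$. By Stokes' theorem we may make the replacement
$$P_y(h,\beta)\,e^{i\lambda\beta}d\beta\ \longrightarrow\ \big[(1+i(1-\beta'')\partial_{\beta'})P_y(h,\beta')\big]e^{i\lambda\beta}\,d\beta'd\beta'',\qquad0<\beta''<1,\tag{9}$$
at any site. Set
$$\epsilon=\omega^{-1/3},\qquad\delta=1/100,\qquad\eta=\epsilon\,\omega^\delta,\qquad L=\lceil\log^2\omega\rceil .$$
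Let $\chi$ be smooth, even and non-increasing in $|y|$, with $\chi=1$ for $|y|\le1$ and $\chi=0$ for $|y|\ge2$. At each site we split $1=\chi(y_n/\eta)+[1-\chi(y_n/\eta)]$, and apply (9) to the second term.

Next put $\gamma={\rm diag}(Ls_n)$ and insert the expansion in principal minors
$$1=\frac1{\det(\gamma-iH)}\sum_Q\det(-iH_{Q^c})\prod_{n\in Q}\gamma_n.\tag{10}$$
We call the sites in $Q$ *anchors*. The empty set contributes nothing, because $\det H=0$. In each other term we change variables from $y_{Q^c}$ to $h_{Q^c}$, using
$$y_{Q^c}=H_{Q^c}^{-1}(Ty_Q)_{Q^c},\qquad\prod_{n\notin Q}dh_n=|\det H_{Q^c}|\prod_{n\notin Q}\frac{dy_n}{|y_n|}.\tag{11}$$
This is a bijection outside null sets, and it absorbs the modulus of the minor in (10). The independent variables are now $(y_n,\beta_n)$ at anchors and $(h_n,\beta_n)$ elsewhere.

At a non-anchor with real $\beta$, split $P_y$ into $P(h-a,\beta)$ and a remainder $O(\eta^2)$. This leaves five types of site. The measure of each is a factor $z_n$, with $|z_n|\le1$, times the positive measure below, supported in $|\beta'|\le K_*$ and, for non-anchors, $|h-a|\le K_*$.

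| Type | Density | Total mass |
|---|---|---|
| regular | $P(h-a,\beta)$ | $1$ |
| real remainder | $C\eta^2$ | $O(\eta^2)$ |
| complex non-anchor | $Ce^{-\kappa\omega\eta^3\beta''}$ | $O(\omega^{-3\delta})$ |
| real anchor, $\lvert y\rvert\le2\eta$ | $CL$ | $O(L\epsilon\,\omega^{\delta})$ |
| complex anchor, $\eta\le\lvert y\rvert\le6$ | $CLe^{-\kappa\omega\lvert y\rvert^3\beta''}$ | $O(L\epsilon\,\omega^{-2\delta})$ |

The last four types will be called *anomalous*. Each $z_n$ has Lipschitz constant at most $\omega^C$ in the dependent variable, $y_n$ or $h_n$. To avoid zeros, we replace $z_n$ by $\hat z_n=(z_n+\xi_n)/(1+z_n^*\xi_n)$, with independent $\xi_n$ uniform on the unit circle. This has modulus 1 and mean $z_n$, and
$$|\hat z-\hat z'|\le4|z-z'|/|z+\xi|.\tag{12}$$

Let $\mu$ be the product over sites of the sum of the five measures, together with the $\xi_n$. Let $\Psi=\prod_n\psi_n$, where
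$$\psi_n=\hat z_n\exp\Big[\tfrac12\log(iH_+)+\tfrac12\log(-iH_-)-\log(\gamma-iH)+i\,{\rm Im}\log(-iH_{Q^c})\Big]_{nn}.\tag{13}$$
The exponent is a diagonal entry of principal matrix logarithms, and its last term is omitted at anchors.

These definitions still make sense if some bonds are cut, that is, deleted from $T$. Then $\psi_n$ depends only on the connected piece containing $n$. On a piece without anchors we set $y=0$. The exponent in (13) then vanishes, and $z_n$ is 1 at regular sites and 0 at the others. The term $Q=\emptyset$ thus supplies the 1 in (8), and we have exactly
$$F_N=\int\Psi\,d\mu.\tag{14}$$

The integrand is well controlled. On a piece with an anchor, let $E_j$ be the eigenvalues of $\gamma^{-1/2}H\gamma^{-1/2}$. Since $|v_n^\pm|/\gamma_n\le C/L$, Weyl's inequality for singular values gives
$$\frac{|\det H_\pm|}{|\det(\gamma-iH)|}\le\prod_j\frac{|E_j|+C/L}{\sqrt{1+E_j^2}} .$$
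By the Cauchy–Schwarz inequality, on $\ell$ sites with any cuts,
$$|\Psi|\le(1+C/L^2)^\ell.\tag{15}$$
Without the contour shift, this bound together with (10) and (11) also proves that (8) converges absolutely, which justifies the steps above.

Our next task is to show that $\psi_n$ hardly notices distant cuts. Fix the type of every site and normalise $\mu$. Consider a chain, or the ring, with at most $b$ anomalous sites. Call a random variable $Y$ *tame* if $\langle|Y|^p\rangle\le\omega^C$, and *$\rho$-small* if $\langle|Y|^p\rangle\le\omega^{C(1+b)}e^{-\kappa\rho}$, for some fixed $p\in(0,1)$. Both properties survive multiplication by a tame variable, with $p$ reduced, and summation of $N^2$ terms. *We claim that if two sets of retained bonds, $t$ and $t'$, agree within distance $\rho$ of $n$, then*
$$\log[\psi_n(t)/\psi_n(t')]\ \text{ is $\rho$-small}.\tag{16}$$

We use an elementary bound. Let $\Delta$ be a complex polynomial of degree at most one in each of $b$ real variables, which are uniform on fixed intervals. If $\Delta_0$ is any of its coefficients, integrating one variable at a time gives
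$$\langle|\Delta|^{-p}\rangle\le C^b|\Delta_0|^{-p},\qquad p\le1/2.\tag{17}$$
This implies the following averaging bound, of the kind introduced in [15]. If such variables are added to the diagonal entries $n,n'$ of a complex symmetric matrix, the $(n,n')$ entry of the inverse has a uniformly bounded moment of order $1/2$. Indeed, it belongs to the inverse of a Schur complement of size at most two, whose entries are bounded by $C$ times the largest coefficient of its determinant.

Let $X$ be one of the first three matrices in (13), plus a constant $\tau\ge0$. Write $X=X^0+V$, with $X^0=\tau\pm iH$ and $V$ diagonal, $|V_n|\le CLs_n$. An *arc* is an open chain of sites joined by retained bonds. For $J$ an arc or the whole system, let $R_J=X_J^{-1}$, and let $R_J^0$ be the inverse of $X^0_{J\setminus Q}$, extended by zero. Estimates for $R^0$ will cover the fourth matrix in (13). The proof of (16) has four steps, all uniform in $\tau$.

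(a) *All entries of $R^0_J$ and $R_J$ are tame.* For $R^0_J$, apply the averaging bound to $h_n,h_{n'}$. The quantities $(s_ns_{n'})^{1/2}R_J(n,n')$ are tame by averaging over $\beta'_n,\beta'_{n'}$, or, for the third matrix, because $\|\gamma^{1/2}R_J\gamma^{1/2}\|\le1$. Now use
$$R=R^0+(1-R^0X)R^0+(1-R^0X)\,R\,(1-XR^0).$$
Column $n$ of $1-R^0X$ is $s_n^{1/2}$ times tame entries. At a non-anchor this holds because the column contains the factor $V_n$, and at an anchor because $1/s_n$ is tame. The same holds for the rows of $1-XR^0$.

(b) *Large determinants imply decay.* On an arc, Cramer's rule gives
$$|R_J(n,n')|=|\det X_{<n}\det X_{>n'}/\det X_J|,\qquad n\le n',$$
where the numerator refers to the parts of $J$ before $n$ and after $n'$. For a subarc $J'$, the ratio $\det X_{J'}/\det X_J$ is, in modulus, a product of at most two such entries, and so is tame.

Suppose that $1/\det X_J$ is $|J|$-small for every arc. Then $R(n,n')$ is $\rho$-small at separation $\rho$. To see this, let $J$ be the arc around $n$ of sites at distance less than $\rho$. The resolvent identity bounds $R(n,n')$ by tame multiples of $|R_J(n,e)|=|R_J(n,n)/\det X_{(n,e]}|$, where $e$ is an end of $J$ whose outer bond is retained. The same reasoning applies to $R^0$, using arcs without anchors.

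(c) *The determinants are large.* First let $J$ contain no anchor. We have $|\det X_J^0|\ge|\det H_J|$. Apply (17) to the anomalous $h_n$. The leading coefficient is a product of determinants of independent regular chains, whose reciprocals are corner entries in (6). Thus $1/\det X_J^0$ is $|J|$-small. By (b) and (11), $R^0$ decays, and $y_n$ is $\rho$-small at distance $\rho$ from $Q$.

Let $J'$ be the middle third of $J$. The corner entry of $R_{J'}=R^0_{J'}-R^0_{J'}VR_{J'}$ is then $|J|$-small, and hence so is $1/\det X_J$. This estimate holds uniformly for fixed $y_Q$. It involves only the variables and anomalous sites in the gap between anchors which contains $J$.

For a general arc, apply (17) to the $\beta'_n$ at its anchors. The leading coefficient has modulus $|\det X_{J\setminus Q}|\prod_{n\in J\cap Q}s_n$. For the third matrix this expression is a lower bound for $|\det X_J|$ without averaging, since the Schur complement at $n$ has real part at least $\gamma_n$. For fixed $y_Q$, different gaps are independent, so their estimates multiply. (On the ring, the first and last pieces of $J\setminus Q$ may share a gap. We separate one of them by Cauchy–Schwarz.) Each anchor then costs a factor $\langle s_n^{-p}\rangle\le\omega^C$. So $1/\det X_J$ is $|J|$-small, and $R$ decays.

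(d) *Comparison of $t$ and $t'$.* From (11),
$$y(t)-y(t')=H_{Q^c}(t)^{-1}\big\{[T(t)-T(t')]\,y(t')\big\}_{Q^c}.$$
Within distance $\rho/2$ of $n$, the changes in $y$, $h$, $z$ and $X$ are therefore $\rho$-small. By (12), so is the change in $\hat z_n$. Elsewhere the changes are tame. It follows that
$$\Delta R(\tau)=\big\{R(t)[X(t)-X(t')]R(t')\big\}_{nn}$$
is $\rho$-small, and likewise for $R^0$.

The change in the $(n,n)$ entry of each logarithm in (13) is $\int_0^\infty\Delta R\,d\tau$. Since $|\Delta R|\le2/\tau$, the part with $\tau<\tau_1$ has mean modulus at most $C\tau_1^p\sup_\tau\langle|\Delta R|^p\rangle$. The rest is at most $\|X(t)-X(t')\|/\tau_1$. Taking $\tau_1=e^{\kappa\rho}$, with $\kappa$ sufficiently small, proves (16).

We can now evaluate $Z=\int\Psi\,d\mu$ on a chain or ring of $\ell\le L^2$ sites. Integrate out the $\xi_n$. Configurations without anchors give 1. By (15) and the table, those with a complex anchor, or with an anchor and a second anomalous site, give $O(\ell^2L\epsilon\,\omega^{-2\delta})=o(\epsilon)$.

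There remains a single real anchor, say at site 0, with every other site regular. Then $y_n=y_0u_n$ and $h_0=(Tu)_0$, with $u$ as in (5). By the averaging bound, the event $\|H_{Q^c}^{-1}\|>\omega^{1/20}$ has probability at most $C\ell^2\omega^{-1/40}$. It too contributes $o(\epsilon)$. Outside this event we use, for diagonal $v$,
$$\det(H+v)=\det(H+v)_{Q^c}\,\big[v_0+u\cdot v\,(1+H_{Q^c}^{-1}v)^{-1}u\big],\tag{18}$$
where the scalar product runs over $Q^c$. The principal square roots in $f$ factorise in the same way, by continuity from real positive matrices.

The cutoffs enforce $|y_n|\le2\eta$. The bracket in (18) is therefore $|y_0|[\mp B/2+O(\omega^{-1/5}W)]$ for $v=v^\pm$, and $\frac12L|y_0|W[1+O(\omega^{-1/5})]$ for $v=i\gamma$. In each case the first factor is $\det H_{Q^c}[1+O(\omega^{-1/5})]$. The product of the exponentials in (13) is thus $-iB/(LW)+O(\omega^{-1/10})$. Also $\sum_n\lambda_n\beta_n=\omega|y_0|^3B/12+O(\ell\omega\eta^5)$. Up to $o(\epsilon)$, this anchor contributes
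$$\frac12\int dy_0\Big\langle\int d\beta_0\,P(h_0-a,\beta_0)\,\frac{-iB}{W}\,e^{i\omega|y_0|^3B/12}\prod_n\chi(y_0u_n/\eta)\Big\rangle.\tag{19}$$

We symmetrise under $\beta\to-\beta$. By the second mean value theorem, removing the monotone cutoffs costs $O(\epsilon\,\omega^{-2\delta})$, because $\max_nu_n^2\le W$. Finally,
$$|B|\int_0^\infty\sin(\omega|B|y^3/12)\,dy=\big(\tfrac32\big)^{1/3}\Gamma\big(\tfrac43\big)\,|B|^{2/3}\epsilon.$$
Summing over the position of the anchor proves (4) for $N\le L^2$. For open chains it gives
$$Z=1+[c+o(1)]\,\ell\epsilon,\qquad L\le\ell\le L^2.\tag{20}$$

For $N>L^2$ we use a decoupling expansion of the Glimm–Jaffe–Spencer type [16]. Divide the ring into blocks with lengths between $L$ and $2L$, and allow cuts only between blocks. A *cluster* $\Lambda$ is a chain of $r$ blocks with its $r-1$ joining bonds, or the whole ring. Define
$$\zeta(\Lambda)=\int\sum_t(-1)^{\#{\rm cuts}}\,\Psi(t)\,d\mu,\tag{21}$$
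where $t$ runs over subsets of the joining bonds of $\Lambda$. By inclusion–exclusion and factorisation, $F_N$ is the sum of $\prod\zeta(\Lambda)$ over all partitions of the ring into clusters.

Equation (20) gives $\zeta$ for single blocks. It also shows that $\zeta=o(L\epsilon)$ for each fixed $r\ge2$, since the leading terms cancel in the alternating sum. For long clusters we shall prove
$$|\zeta(\Lambda)|\le C^r\omega^{-\kappa r}.\tag{22}$$
Normalising $\mu$ costs only a factor $C^r$, so we may speak of probabilities.

Let $t^{i,d}$ be $t$ with every joining bond cut except the $d$ nearest on each side of block $i$. Then
$$\Psi(t)=\Psi(\emptyset)\prod_i\prod_{d=1}^r\phi_{i,d}(t),\qquad\phi_{i,d}(t)=\prod_{n\in i}\frac{\psi_n(t^{i,d})}{\psi_n(t^{i,d-1})}.$$
The factor $\phi_{i,d}$ involves only the *ball* of blocks within distance $d$ of $i$. Call this ball *bad* if $|\phi_{i,d}(t)-1|>\omega^{-3d}$ for some $t$.

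A ball is bad with probability at most $\omega^{-\kappa d}$. Indeed, it contains $d$ or more anomalous sites with probability at most $(CL\omega^{-3\delta})^d$. If it contains fewer and $d=1$, then $\phi_{i,d}=1$. If it contains fewer and $d\ge2$, apply (16) with $\rho=(d-1)L$. Each $\psi_n$ takes at most $CN^2$ values as $t$ varies, so Markov's inequality bounds the probability by $\omega^{Cd}e^{-\kappa Ld}\le\omega^{-d}$.

Suppose that bad balls cover more than $r/4$ blocks. Vitali's covering lemma supplies disjoint bad balls with $\sum d\ge r/36$. These are independent, so the probability of this event is at most
$$\omega^{-\kappa r/72}\prod_{i,d}(1+\omega^{-\kappa d/2})\le C^r\omega^{-\kappa r/72}.$$
By (15), its contribution obeys (22).

Otherwise, at least $r/4$ joining bonds lie in no bad ball. The product of the good factors has modulus at least $C^{-r}$, so by (15) the product of all other factors is at most $C^r$. The latter does not depend on these bonds. Expand the good factors as $\prod[1+(\phi_{i,d}-1)]$. A term survives the alternating sum only if its balls contain all these bonds, which requires $\sum2d\ge r/4$. The surviving terms total at most $\omega^{-r/4}\prod_{i,d}(1+\omega^{-d})$ for each $t$. This proves (22).

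Now divide each $\zeta(\Lambda)$ by the product of the $\zeta$'s of its blocks, and call the result $\hat\zeta(\Lambda)$. Using (20) for $r$ up to a large constant and (22) beyond it, we obtain
$$\varrho=\max_i\sum_{\Lambda\ni i,\ r\ge2}2^r|\hat\zeta(\Lambda)|=o(L\epsilon).$$
For a set $I$ of blocks, let $\Xi(I)$ be the sum of $\prod\hat\zeta$ over families of disjoint clusters in $I$ with $r\ge2$. For $i\in I$,
$$\Xi(I)=\Xi(I\setminus i)+\sum_{i\in\Lambda\subset I}\hat\zeta(\Lambda)\,\Xi(I\setminus\Lambda).$$
Once $\varrho\le1/2$, induction on $|I|$ gives $|\Xi(I)/\Xi(I\setminus i)-1|\le\varrho$. For the whole ring, therefore, $\log\Xi=O(\varrho N/L)=o(N\epsilon)$. By (20), the product of the single-block factors is $\exp\{[c+o(1)]N\epsilon\}$. Since $F_N$ is this product times $\Xi$, the proof of (4) is complete.

We close by drawing the consequences. For a saddle-node bifurcation, the estimate of [4] predicts a correlation proportional to $|\Delta S|^{-2/3}$. When $N\ll\hbar^{-1/3}$, Eq. (4) gives $F_N-1\sim c_NN\hbar^{1/3}$, which is the transform of
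$$-i\,\frac{c_NN}{\Gamma(1/3)}\,{\rm sgn}(\Delta S)\,|\Delta S|^{-2/3}.$$
This establishes the predicted power law in Fourier form, fixes its amplitude and phase, and shows that no other pairs cancel it. At longer periods the contributions exponentiate. By (3), the root-mean-square error of Gutzwiller's sum is at least $F_N^{1/2}-1$, so it is already of order one at $N\sim\hbar^{-1/3}$. At the Heisenberg time, $N/k\to1$, we have
$$F_N=\exp\big\{[(2\pi)^{1/3}c+o(1)]\,k^{2/3}\big\},$$
while the quantum value remains exactly 1.

The proof uses independent kicks, and the contour shift uses the upper bound on $K_*$. It does not cover the iteration of a single fixed map. Within the family (1), ensembles on the two sides of the bifurcation threshold $K_*=a-2$ have the same universal quantum form factor, while their classical form factors differ by an unbounded factor.

**References**

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

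[2] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, 1990).

[3] N. Argaman, F.-M. Dittes, E. Doron, J. P. Keating, A. Yu. Kitaev, M. Sieber and U. Smilansky, Phys. Rev. Lett. **71**, 4326 (1993).

[4] M. Wilkinson and B. Mehlig, arXiv:chao-dyn/9907031.

[5] M. Sieber and K. Richter, Phys. Scr. **T90**, 128 (2001); S. Müller, S. Heusler, P. Braun, F. Haake and A. Altland, Phys. Rev. E **72**, 046207 (2005).

[6] L. Kaplan, arXiv:chao-dyn/9809006.

[7] J. Moy, arXiv:2610.09046 and arXiv:2610.09869.

[8] R. Aurich and M. Sieber, J. Phys. A **27**, 1967 (1994); J. P. Keating, J. Phys. A **27**, 6605 (1994).

[9] F.-M. Dittes, E. Doron and U. Smilansky, Phys. Rev. E **49**, R963 (1994); G. Tanner, J. Phys. A **32**, 5071 (1999).

[10] M. A. Sepúlveda, S. Tomsovic and E. J. Heller, Phys. Rev. Lett. **69**, 402 (1992).

[11] M. V. Berry, J. P. Keating and S. D. Prado, J. Phys. A **31**, L245 (1998); M. V. Berry, J. P. Keating and H. Schomerus, Proc. R. Soc. A **456**, 1659 (2000).

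[12] J. H. Hannay and M. V. Berry, Physica D **1**, 267 (1980); M. Basílio de Matos and A. M. Ozorio de Almeida, Ann. Phys. **237**, 46 (1995).

[13] N. Minami, Commun. Math. Phys. **177**, 709 (1996), Appendix; E. Hamza, R. Sims and G. Stolz, arXiv:0907.4771, Theorem 4.1.

[14] J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17**, 3429 (1984).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View*, 2nd ed. (Springer, 1987), Ch. 18.
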